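\documentclass[oneside,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmmain}{Theorem~\ref{thm:Main}}
\newtheorem*{corsmall}{Corollary~\ref{cor:SmallGroups}}
\newtheorem*{corsphere}{Corollary~\ref{cor:Sphere}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\title{Planar continua and expansive group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider expansive group actions on locally connected continua in the plane. We prove that every group admitting such an action contains a free subsemigroup of rank two. Hence no planar Peano continuum carries an expansive action of $\Z^d$, of a nilpotent group, of a group of subexponential growth, or of a torsion group. For the group $\Z$ this is a theorem of Kato. The result also holds for continuum-wise expansive actions, and in that form it distinguishes the $2$--sphere from all of its proper Peano subcontinua. Examples show that neither planarity nor local connectedness can be dropped.
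\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{sec:Introduction}

An action of a group on a compact metric space is expansive if any two distinct points can be moved a definite distance apart. The notion was introduced for a single homeomorphism by Utz \cite{Utz50}. Kato \cite{Kato93} later weakened it to continuum-wise expansiveness, which asks only that every subcontinuum can be given a definite diameter. Both conditions restrict the topology of the space. Jakobsen--Utz showed that the closed disc has no expansive homeomorphism \cite{JakobsenUtz60}, and Kato proved the same for every Peano continuum in the plane \cite{Kato90}. (See also Aarts--Oversteegen \cite{AartsOversteegen94} for the Sierpi\'nski carpet.) This article concerns the corresponding question for groups: Can $\Z^d$, a nilpotent group, or a group of subexponential growth act expansively on a planar Peano continuum?

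The answer does not follow from the cyclic case. There are continua with an expansive action of $\Z^{d+1}$ but none of $\Z^d$ \cite{ShiZhou05,Mouron10}, and a metabelian group can act expansively even on an arc (Proposition~\ref{prop:Induced}).

Several classes of continua have been treated before. Shi--Zhou excluded expansive $\Z^d$--actions on graphs \cite{ShiZhou05}. Mai--Shi excluded expansive actions of abelian groups on Peano continua having a free dendrite \cite{MaiShi07}, and Shi--Wang showed that any group acting expansively on such a continuum contains a free subsemigroup \cite{ShiWang09}. Wang--Shi--Xu--Xie reached the same conclusion for sensitive actions on regular curves in which every nonempty open set contains a nonempty connected open set with a bounded number of frontier points \cite{WSXX}. Liang--Shi--Xie--Xu proved that a finitely generated group of subexponential growth cannot act expansively on a Suslinian continuum, that is, one with no uncountable family of pairwise disjoint nondegenerate subcontinua \cite{LSXX}. A planar Peano continuum need not belong to any of these classes.

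We answer the question for all planar Peano continua. The group is arbitrary, and the action is not assumed to extend to the plane.

\begin{thmmain}
Let $X$ be a planar Peano continuum. If a group $G$ has a continuum-wise expansive action on $X$, then $G$ contains a free subsemigroup of rank two.
\end{thmmain}

\begin{corsmall}
Let $G$ be a torsion group, or a group whose finitely generated subgroups have subexponential growth. Then $G$ has no expansive action on a planar Peano continuum. In particular, this holds if $G$ is abelian or nilpotent.
\end{corsmall}

The $2$--sphere has a continuum-wise expansive homeomorphism, so the theorem gives the following characterization.

\begin{corsphere}
A Peano continuum $X\subseteq S^2$ admits a continuum-wise expansive action of a group with no free subsemigroup of rank two if and only if $X=S^2$.
\end{corsphere}

Our methods say nothing about expansive actions on $S^2$ itself. We also do not claim that every group with a free subsemigroup acts expansively on some planar Peano continuum, although every countable group with a nonabelian free subgroup does.

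When $X$ has no cut points and no cut pairs, there is a short route to Theorem~\ref{thm:Main}. In that case every homeomorphism of $X$ permutes the circles bounding its complementary domains. This is classical for the carpet \cite{Whyburn58}; for the general case see Richter--Thomassen \cite{RichterThomassen02} and Hruska--Walsh \cite[\S 8]{HruskaWalsh}. Only finitely many of these circles are large, which reduces the problem to actions on a circle. In general, however, a homeomorphism can turn over a part of $X$ attached along two points, and such parts can occur densely and at all scales. The boundaries of the complementary domains are then far from invariant.

We handle this difficulty by a dichotomy. Suppose first that some boundary arc avoids all the points at which $X$ can be cut in this way. We show that every homeomorphism takes this arc to another boundary arc, by localizing the argument of Hruska--Walsh. If there is no such arc, we show that open sets with at most two frontier points accumulate at every point of every boundary arc. In either case we obtain an invariant family of sets to which a ping-pong argument applies. The use of ping-pong for expansive actions follows Shi--Wang \cite{ShiWang09}, and the second case is close in spirit to \cite{WSXX}.

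Section~\ref{sec:Preliminaries} recalls the classical facts about Peano continua that we need, and Section~\ref{sec:Examples} contains the examples. The ping-pong criterion is proved in Section~\ref{sec:PingPong}. We study open sets with at most two frontier points in Section~\ref{sec:Lobes} and boundary arcs in Section~\ref{sec:RigidArcs}. Section~\ref{sec:Expansive} completes the proof of Theorem~\ref{thm:Main} and its corollaries.

\section{Preliminaries}
\label{sec:Preliminaries}

A \emph{continuum} is a compact connected metric space with more than one point. It is a \emph{Peano continuum} if it is locally connected, and it is \emph{planar} if it embeds in $\R^2$. We regard a planar continuum as a proper subset of $S^2$. The frontier of a set $U\subseteq X$ relative to $X$ is written $\Fr U$, while $\partial$ always denotes the frontier in $S^2$. A family of sets is \emph{null} if, for every $\epsilon>0$, all but finitely many of its members have diameter less than $\epsilon$.

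\begin{defn}[Expansive actions]
Let $G$ act by homeomorphisms on a continuum $(X,d)$. The action is \emph{expansive} if there is $c>0$ such that for all distinct $x,y\in X$ some $g\in G$ satisfies $d(gx,gy)>c$. It is \emph{continuum-wise expansive} if there is $c>0$ such that for every continuum $K\subseteq X$ some $g\in G$ satisfies $\diam gK>c$.
\end{defn}

Neither property depends on the choice of metric, and the first implies the second.

\begin{rem}[Open sets in Peano continua]
\label{rem:Peano}
Let $X$ be a Peano continuum. Each component of an open set $W$ is open, and its frontier lies in $\Fr W$. Connected open sets are arcwise connected, so every nonempty open set contains an arc (see \cite{Whyburn42}).

If $K$ is a compact subset of a connected open set $V$, then $K$ lies in a connected open set whose closure is contained in $V$. To see this, cover $K$ by finitely many connected open sets with closures in $V$, join them by arcs in $V$, and add a small connected open neighborhood of each arc.
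\end{rem}

A \emph{block} of a Peano continuum, classically called a true cyclic element, is a maximal subcontinuum having no cut point of its own. Homeomorphisms permute the blocks.

\begin{thm}[Cyclic elements; see {\cite[Ch.~IV]{Whyburn42}, \cite[\S 52]{Kuratowski68}}]
\label{thm:Blocks}
Let $X$ be a Peano continuum.
\begin{enumerate}
\item\label{item:BlocksNull} The blocks of $X$ form a null family of Peano continua.
\item\label{item:Retraction} If $E$ is a block, then each component of $X\setminus E$ has exactly one frontier point. Sending each component to that point defines a continuous retraction $\rho\colon X\to E$.
\item\label{item:ArcInBlock} An arc that contains no cut point of $X$ lies in a block.
\end{enumerate}
\end{thm}

A \emph{face} of a continuum $Y\subset S^2$ is a component of $S^2\setminus Y$.

\begin{thm}[Sch\"onflies, Torhorst; see {\cite[Ch.~VI]{Whyburn42}, \cite[\S 61]{Kuratowski68}}]
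\label{thm:Faces}
Let $Y\subsetneq S^2$ be a Peano continuum. The faces of $Y$ form a null family, and the boundary of each face is a Peano continuum. If $Y$ has no cut point, then each face is an open disc bounded by a Jordan curve.
\end{thm}

\begin{rem}[One-sided neighborhoods]
\label{rem:Collar}
Let $J\subset S^2$ be a Jordan curve, let $\Delta$ be a component of $S^2\setminus J$, and let $I\subset J$ be an open arc. Every neighborhood of $I$ in $S^2$ contains an open neighborhood $N$ of $I$ such that $N\cap\Delta$ is connected.

Indeed, by the Sch\"onflies theorem we may assume that $\Delta$ is the unit disc. Let $N$ be a union of small round open discs $D_x$, one centered at each $x\in I$. Each set $D_x\cap\Delta$ is convex, and it meets $D_{x'}\cap\Delta$ whenever $x'\in D_x\cap I$. Since $I$ is connected, so is $N\cap\Delta$.
\end{rem}

\section{Examples}
\label{sec:Examples}

Both hypotheses on the space in Theorem~\ref{thm:Main} are needed, even when $G=\Z$. A hyperbolic automorphism of the torus is an expansive homeomorphism of a nonplanar Peano continuum. The Plykin attractor \cite{Plykin74} is a planar continuum, not locally connected, with an expansive homeomorphism.

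The two constructions below are standard, and we include them to mark the limits of the theorem. Write $BS(1,2)$ for the metabelian group of affine maps of $\R$ generated by $x\mapsto x+1$ and $x\mapsto 2x$.

\begin{prop}[Induced actions]
\label{prop:Induced}
The group $BS(1,2)$ acts expansively on an arc. If a countable group $G$ has a subgroup that maps onto $BS(1,2)$, for instance a nonabelian free subgroup, then $G$ acts expansively on a planar Peano continuum.
\end{prop}

\begin{proof}
Let $BS(1,2)$ act on $[-\infty,\infty]$. A pair of real numbers $x<y$ can be moved so that $1\le y-x\le2$ and $0\le x\le1$. A pair $\{x,\pm\infty\}$ can be moved so that $0\le x\le 1$, and the pair $\{-\infty,\infty\}$ is fixed. Thus every pair of distinct points can be moved into one compact set of pairs of distinct points, and the action is expansive.

Now let $H\le G$ map onto $BS(1,2)$. Then $H$ acts on $I=[0,1]$, fixing $0$, with some expansive constant $c$. Let $X$ be the one-point compactification of the induced $G$--space $G\times_H(0,1]$. It is a wedge of a countable null family of arcs, one of which is $I$, so it is a planar Peano continuum. Give $X$ a path metric in which $I$ has its usual metric.

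Let $x,y\in X$ be distinct. After exchanging them if necessary and applying an element of $G$, we have $x\in I\setminus\{0\}$. If $y\in I$, some element of $H$ moves $x$ and $y$ more than $c$ apart. If $y\notin I$, choose $h\in H$ with $d(hx,0)>c$. Since $hy\notin I$, we get $d(hx,hy)>c$.
\end{proof}

\begin{prop}[The sphere]
\label{prop:Sphere}
The sphere $S^2$ has a continuum-wise expansive homeomorphism.
\end{prop}

\begin{proof}
Let $T$ be a hyperbolic automorphism of the torus $\R^2/\Z^2$, with expansive constant $c$. It descends to a homeomorphism $f$ of the quotient by $\pm1$, which is a sphere. Let $q$ be the quotient map. Since $q$ is finite-to-one, there is $c'>0$ such that every continuum of diameter greater than $c$ has image of diameter greater than $c'$. Otherwise a Hausdorff limit of such continua would be mapped to a point.

Any continuum $K\subseteq S^2$ contains a small continuum that misses the four branch points and lifts to a continuum $L$ in the torus. For some $n$ we have $\diam T^nL>c$, and hence $\diam f^nK>c'$.
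\end{proof}

We also note the simplest way in which boundary arcs fail to be invariant. Let $X$ be the union of two closed topological discs that meet in exactly two boundary points $x$ and $y$, so that $X$ has two faces. Reflect one disc, fixing $x$ and $y$, and leave the other disc fixed. An arc in the boundary of one face, with $x$ in its interior, is carried to an arc that lies in the boundary of neither face.

\section{A ping-pong criterion}
\label{sec:PingPong}

This section contains the only dynamical step of the proof.

\begin{defn}[Admissible families]
\label{def:Admissible}
A nonempty family $\mathcal{A}$ of subsets of a continuum $X$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item\label{item:Invariant} Every homeomorphism of $X$ takes members of $\mathcal{A}$ to members of $\mathcal{A}$.
\item\label{item:Arc} Every member of $\mathcal{A}$ contains an arc.
\item\label{item:Divisible} Every member of $\mathcal{A}$ contains two disjoint members of $\mathcal{A}$.
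\item\label{item:Finite} For every $c>0$ there is a finite subfamily $\mathcal{W}\subseteq\mathcal{A}$ such that every member of $\mathcal{A}$ of diameter greater than $c$ contains a member of $\mathcal{W}$.
\end{enumerate}
\end{defn}

\begin{prop}
\label{prop:PingPong}
Suppose a continuum $X$ has an admissible family $\mathcal{A}$. Then every group $G$ with a continuum-wise expansive action on $X$ contains a free subsemigroup of rank two.
\end{prop}

\begin{proof}
Let $c$ be a constant of continuum-wise expansiveness, and let $\mathcal{W}$ be given by condition~(\ref{item:Finite}). If $A\in\mathcal{A}$, then by~(\ref{item:Arc}) some translate $gA$ has diameter greater than $c$. By~(\ref{item:Invariant}) and~(\ref{item:Finite}), this translate contains a member of $\mathcal{W}$. Thus every member of $\mathcal{A}$ contains a translate of a member of $\mathcal{W}$. In particular $\mathcal{W}$ is nonempty.

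For $W,W'\in\mathcal{W}$, write $W'\preceq W$ if $W$ contains a translate of $W'$. This is a preorder on a finite set, so there is $W\in\mathcal{W}$ such that $W'\preceq W$ implies $W\preceq W'$. By~(\ref{item:Divisible}), the set $W$ contains disjoint members $A_1,A_2$ of $\mathcal{A}$. Each $A_i$ contains a translate of some $W_i\in\mathcal{W}$. Then $W_i\preceq W$, so $W\preceq W_i$, and $A_i$ contains a translate of $W$. We have found $a,b\in G$ with
\[
   aW\cup bW\subseteq W
   \qquad\text{and}\qquad
   aW\cap bW=\varnothing.
\]

Suppose two distinct positive words in $a$ and $b$ represent the same element of $G$, and cancel their longest common initial segment. If both remaining words are nonempty, one maps $W$ into $aW$ and the other maps $W$ into $bW$, which is impossible. If one is empty, the other represents the identity but maps $W$ into a proper subset of $W$, which is also impossible. Hence $a$ and $b$ generate a free semigroup.
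\end{proof}

\section{Lobes and hinges}
\label{sec:Lobes}

Throughout this section $X$ is a Peano continuum, not necessarily planar. We give a condition under which the open sets with at most two frontier points form an admissible family, and then a way of producing such sets.

\begin{defn}[Lobes and hinges]
A \emph{lobe} is a nonempty connected open set $U\subseteq X$ such that $\Fr U$ has at most two points. A point $a\in X$ is a \emph{hinge} if there is a partition
\[
   X=U\sqcup S\sqcup V
\]
such that $U$ and $V$ are open, $S$ has at most two points, and $a\in\overline{U}\cap\overline{V}$.
\end{defn}

In such a partition we necessarily have $a\in S$. Every cut point $a$ is a hinge, with $S=\{a\}$. Homeomorphisms of $X$ preserve lobes and hinges. By Remark~\ref{rem:Peano}, if a nonempty open set has at most two frontier points, then each of its components is a lobe.

\begin{prop}
\label{prop:LobesAdmissible}
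Suppose there is a set $Z\subseteq X$ such that every lobe contains at least two points of $Z$, and every neighborhood of a point of $Z$ contains a lobe. Then the family of all lobes is admissible.
\end{prop}

\begin{proof}
The family is nonempty because $X$ is a lobe, and conditions (\ref{item:Invariant}) and~(\ref{item:Arc}) of Definition~\ref{def:Admissible} are clear. Two points of $Z$ in a lobe $U$ have disjoint neighborhoods in $U$, and each of these contains a lobe. This proves~(\ref{item:Divisible}).

For~(\ref{item:Finite}), fix a countable base for the topology of $X$, and choose a lobe in each basic open set that meets $Z$. List the chosen lobes as $W_1,W_2,\dots$. Every open set that meets $Z$ contains some $W_i$. If~(\ref{item:Finite}) fails for some $c>0$, then for each $n$ there is a lobe $U_n$ of diameter greater than $c$ that contains none of $W_1,\dots,W_n$.

After passing to a subsequence, there is a nonempty set $S$ of at most two points such that every neighborhood of $S$ contains $\Fr U_n$ for all large $n$. A connected set contained in the $c/8$--neighborhood of $S$ has diameter at most $c/2$. Hence $U_n$ contains a point $x_n$ with $d(x_n,S)\ge c/8$. Passing to a further subsequence, we may assume that $x_n\to x\notin S$.

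The component $V$ of $X\setminus S$ containing $x$ is a lobe, so it contains a point $z\in Z$. By Remark~\ref{rem:Peano}, there is a connected open set $V'$ containing $x$ and $z$ whose closure lies in $V$. For all large $n$, the set $V'$ contains $x_n$ and misses $\Fr U_n$, and therefore $V'\subseteq U_n$. But $V'$ contains some $W_i$, contrary to the choice of $U_n$ for $n\ge i$.
\end{proof}

\begin{lem}
\label{lem:SmallLobes}
Let $A\subseteq X$ be an arc in which the hinges of $X$ are dense. Then every open set $O\supseteq A$ contains a lobe.
\end{lem}

\begin{proof}
We choose distinct hinges $a_n$ converging to a point $a\in A$, together with partitions $X=U_n\sqcup S_n\sqcup V_n$ showing that they are hinges. If $A$ contains infinitely many cut points of $X$, take the $a_n$ to be cut points and $S_n=\{a_n\}$. Otherwise take $a$ to be a point of $A$ that is not a cut point of $X$. In either case write $S_n=\{a_n,b_n\}$, allowing $b_n=a_n$, and pass to a subsequence so that $b_n\to b$.

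Choose $r>0$ such that the closed ball $D$ of radius $r$ about $a$ lies in $O$. If $b\ne a$, require also that $r<d(a,b)$. Let $B$ be the open ball of radius $r$ about $a$.

First suppose that $b=a$ and that $a$ is not a cut point. By Remark~\ref{rem:Peano}, the set $X\setminus B$ lies in a connected set whose closure misses $a$. For large $n$ this connected set misses $S_n$, so it lies in one of $U_n$ and $V_n$, say $U_n$. Then $V_n$ is a nonempty open subset of $B$ with frontier in $S_n$, and any component of $V_n$ is a lobe in $O$.

In the remaining cases, either $b\ne a$ or each $S_n$ is a single point. So for all large $n$ we have
\[
   a_n\in B \qquad\text{and}\qquad S_n\cap D=\{a_n\}.
\]
The compact set $D\setminus B$ misses $a$ and $b$. Cover it by finitely many connected open sets whose closures miss $a$ and $b$. For large $n$, each of these sets misses $S_n$ and hence lies in $U_n$ or in $V_n$. There are only finitely many possible assignments, so we can choose large indices $m\ne n$ for which the assignments agree. Then $U_m\cap V_n$ and $V_m\cap U_n$ both miss $D\setminus B$.

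The point $a_n$ is not in $S_m$. Exchanging the letters $U$ and $V$ for both indices if necessary, we may assume that $a_n\in U_m$. Since $a_n\in\overline{V_n}$, the open set
\[
   W=U_m\cap V_n\cap B
\]
is nonempty. Suppose $x\in\overline{W}\setminus\{a_m,a_n\}$. Then $x\in D$, so $x\notin S_m\cup S_n$, and it follows that $x\in U_m\cap V_n$. This set misses $D\setminus B$, so $x\in W$. Therefore $\Fr W\subseteq\{a_m,a_n\}$, and any component of $W$ is a lobe in $O$.
\end{proof}

\section{Rigid arcs are preserved by homeomorphisms}
\label{sec:RigidArcs}

In this section $X\subsetneq S^2$ is a Peano continuum. We construct the second admissible family.

\begin{defn}[Rigid arcs]
An arc $A\subseteq X$ is \emph{rigid} if it contains no hinge of $X$ and lies in the boundary of a face of some block of $X$.
\end{defn}

\begin{prop}
\label{prop:RigidAdmissible}
If $X$ contains a rigid arc, then the family of all rigid arcs is admissible.
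\end{prop}

The definition of a rigid arc refers to the embedding of $X$, so the main point is invariance. We prove it in three lemmas. The first two are local versions of arguments that Hruska--Walsh \cite[\S 8]{HruskaWalsh} give for continua with no cut points or cut pairs.

Fix a rigid arc $A$, and let $A^\circ$ be $A$ without its endpoints. Let $E$ be a block and $F$ a face of $E$ with $A\subseteq\partial F$. By Theorem~\ref{thm:Faces}, the set $J=\partial F$ is a Jordan curve. Put $\Delta=S^2\setminus\overline{F}$. Then $E\subseteq\overline{\Delta}$, and every face of $E$ other than $F$ lies in $\Delta$.

\begin{lem}
\label{lem:Touching}
Let $F'\ne F$ be a face of $E$. If $\partial F'$ meets $J$ in more than one point, then $\partial F'$ misses $A$.
\end{lem}

\begin{proof}
Let $x$ and $y$ be distinct points of $\partial F'\cap J$. It suffices to show that $x$ is a hinge of $X$. Since $F'$ is bounded by a Jordan curve, there is an arc $\alpha$ from $x$ to $y$ whose interior lies in $F'$. This arc divides $\overline{\Delta}$ into two closed discs, each containing one of the two arcs of $J$ from $x$ to $y$. As $E\cap\alpha=\{x,y\}$, we obtain a partition
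\[
   E=E_1\sqcup\{x,y\}\sqcup E_2
\]
in which $E_1$ and $E_2$ are open in $E$ and both have $x$ in their closure.

Let $\rho\colon X\to E$ be the retraction of Theorem~\ref{thm:Blocks}(\ref{item:Retraction}). Put $U=\rho^{-1}(E_1)$ and $V=X\setminus\bigl(U\cup\{x,y\}\bigr)$. The set $V$ is the union of $\rho^{-1}(E_2)$ and those components of $X\setminus E$ whose frontier point is $x$ or $y$. Thus $U$ and $V$ are open, and $x\in\overline{U}\cap\overline{V}$.
\end{proof}

\begin{lem}
\label{lem:OneSide}
There is an open neighborhood $N$ of $A^\circ$ in $S^2$ such that $(N\cap E)\setminus J$ lies in a single component of $E\setminus J$.
\end{lem}

\begin{proof}
Let $C$ be the union of $J\setminus A^\circ$ and the closures of all faces $F'\ne F$ of $E$ whose boundary meets $J$ in more than one point. By Lemma~\ref{lem:Touching}, these closures miss $A$. They form a null family, and each meets the closed set $J\setminus A^\circ$. Hence $C$ is closed and misses $A^\circ$. By Remark~\ref{rem:Collar}, there is an open neighborhood $N\subseteq S^2\setminus C$ of $A^\circ$ such that $\Omega=N\cap\Delta$ is connected.

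We assign a component $\kappa(z)$ of $E\setminus J$ to each point $z\in\Omega$. If $z\in E$, let $\kappa(z)$ be the component containing $z$. Otherwise $z$ lies in a face $F'\ne F$ of $E$. Since $z\notin C$, the Jordan curve $\partial F'$ meets $J$ in at most one point. So $\partial F'\setminus J$ is nonempty and connected, and we let $\kappa(z)$ be the component containing it.

We claim that $\kappa$ is locally constant. This is clear at points of $\Omega\setminus E$. Let $z\in\Omega\cap E$. Since $\kappa(z)$ is open in $E$, there is an open disc $D\subseteq\Omega$ about $z$ with $D\cap E\subseteq\kappa(z)$. If a face $F'$ of $E$ meets $D$, then $\partial F'$ also meets $D$, because $D$ is connected and $z\notin F'$. Hence $\partial F'\setminus J$ meets $\kappa(z)$, and $\kappa$ takes the value $\kappa(z)$ on $F'\cap D$. Thus $\kappa$ is constant on $D$, proving the claim.

As $\Omega$ is connected, $\kappa$ is constant. The lemma follows, since $(N\cap E)\setminus J=\Omega\cap E$.
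\end{proof}

\begin{lem}
\label{lem:Invariant}
If $h$ is a homeomorphism of $X$, then $h(A)$ is a rigid arc.
\end{lem}

\begin{proof}
The arc $h(A)$ contains no hinge, and it lies in the Jordan curve $h(J)$ in the block $h(E)$. Let $N$ be as in Lemma~\ref{lem:OneSide}, and let $P$ be a component of $E\setminus J$ with $N\cap E\subseteq J\cup P$. The connected set $h(P)$ misses $h(J)$, so it misses one of the two components of $S^2\setminus h(J)$. Call this component $\Delta'$.

The set $h(N\cap E)$ is open in $h(E)$, so it equals $N'\cap h(E)$ for some open set $N'\subseteq S^2$. Then $N'$ contains $h(A^\circ)$, and
\[
   N'\cap h(E)\subseteq h(J)\cup h(P).
\]
Therefore $N'\cap\Delta'$ misses $h(E)$. By Remark~\ref{rem:Collar}, we may shrink $N'$ so that $N'\cap\Delta'$ is connected. It then lies in a single face $F'$ of $h(E)$. Every point of $h(A^\circ)$ is in the closure of $N'\cap\Delta'$, so $h(A)\subseteq\partial F'$.
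\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:RigidAdmissible}]
Condition~(\ref{item:Invariant}) of Definition~\ref{def:Admissible} is Lemma~\ref{lem:Invariant}. Conditions (\ref{item:Arc}) and~(\ref{item:Divisible}) hold because every subarc of a rigid arc is rigid.

Let $c>0$. By Theorems \ref{thm:Blocks}(\ref{item:BlocksNull}) and~\ref{thm:Faces}, only finitely many Jordan curves of diameter greater than $c$ bound a face of a block. Subdivide each of them into finitely many arcs of diameter less than $c/2$, and let $\mathcal{W}$ consist of those subdivision arcs that are rigid. A rigid arc of diameter greater than $c$ lies in one of these curves and is not contained in the union of two adjacent subdivision arcs. So it contains an entire subdivision arc, which then belongs to $\mathcal{W}$. This proves~(\ref{item:Finite}).
\end{proof}

\section{Expansive actions}
\label{sec:Expansive}

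We now combine the preceding sections.

\begin{thm}
\label{thm:Main}
Let $X$ be a planar Peano continuum. If a group $G$ has a continuum-wise expansive action on $X$, then $G$ contains a free subsemigroup of rank two.
\end{thm}

The next lemma is the step that fails for the sphere.

\begin{lem}
\label{lem:LobesMeetFaces}
Let $X\subsetneq S^2$ be a Peano continuum. Every lobe of $X$ contains an arc that lies in the boundary of a face of $X$.
\end{lem}

\begin{proof}
Let $U$ be a lobe. Suppose that $U$ is open in $S^2$. Since $X$ is closed, we have $\partial U=\Fr U$, so $U$ is a nonempty open and closed subset of the connected set $S^2\setminus\Fr U$. It follows that $X=S^2$, a contradiction.

Hence some point $x\in U$ is not in the interior of $X$. Choose an open disc $D\subset S^2$ about $x$ with $D\cap X\subseteq U$. The disc $D$ meets a face $F$ of $X$ and is not contained in it, so $D$ meets $\partial F$. By Theorem~\ref{thm:Faces}, the set $\partial F$ is a Peano continuum. Its nonempty open subset $D\cap\partial F\subseteq U$ therefore contains an arc.
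\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Embed $X$ as a proper subset of $S^2$. By Proposition~\ref{prop:PingPong}, it is enough to find an admissible family. If $X$ contains a rigid arc, Proposition~\ref{prop:RigidAdmissible} provides one. Assume from now on that $X$ contains no rigid arc.

Let $F$ be a face of $X$, and let $A\subseteq\partial F$ be an arc. We claim that hinges are dense in $A$. If not, some subarc $A'$ contains no hinge. In particular $A'$ contains no cut point of $X$, so it lies in a block $E$ by Theorem~\ref{thm:Blocks}(\ref{item:ArcInBlock}). The face $F$ is contained in a face $F'$ of $E$, and
\[
   A'\subseteq\overline{F'}\cap E=\partial F'.
\]
Thus $A'$ is rigid, contrary to our assumption. This proves the claim.

Let $Z$ be the union of the boundaries of the faces of $X$. By Lemma~\ref{lem:LobesMeetFaces}, every lobe contains at least two points of $Z$. Suppose an open set $O\subseteq X$ meets $\partial F$ for some face $F$. Since $\partial F$ is a Peano continuum, $O\cap\partial F$ contains an arc. Hinges are dense in this arc by the claim, so $O$ contains a lobe by Lemma~\ref{lem:SmallLobes}. Proposition~\ref{prop:LobesAdmissible} now shows that the lobes form an admissible family.
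\end{proof}

\begin{cor}
\label{cor:SmallGroups}
Let $G$ be a torsion group, or a group whose finitely generated subgroups have subexponential growth. Then $G$ has no expansive action on a planar Peano continuum. In particular, this holds if $G$ is abelian or nilpotent.
\end{cor}

\begin{proof}
Two elements that generate a free semigroup have infinite order and generate a subgroup of exponential growth. Since expansive actions are continuum-wise expansive, Theorem~\ref{thm:Main} gives the first assertion. The second follows because finitely generated nilpotent groups have polynomial growth.
\end{proof}

Theorem~\ref{thm:Main} and Proposition~\ref{prop:Sphere} together give the remaining statement of the introduction.

\begin{cor}
\label{cor:Sphere}
A Peano continuum $X\subseteq S^2$ admits a continuum-wise expansive action of a group with no free subsemigroup of rank two if and only if $X=S^2$. \qed
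\end{cor}

\end{document}
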